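\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{On Shemetkov's question about the intersection\\ of $\F$-maximal subgroups in infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skiba characterized the hereditary saturated formations $\F$ for which the $\F$-hypercentre of every finite group is the intersection of its $\F$-maximal subgroups. We extend his criterion to classes of arbitrary groups. It remains unchanged for locally finite groups and becomes strictly stronger for virtually nilpotent groups. For polycyclic-by-finite groups, and for all groups, we list the solutions without assuming saturation: they are exactly the formations of $\sigma$-nilpotent groups.
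\end{abstract}

\section{Introduction}

Groups in this paper may be infinite, but formations are non-empty and consist of finite groups. We write $\N$, $\mathcal S$ and $\mathcal G_p$ for the classes of finite nilpotent groups, finite soluble groups and finite $p$-groups. For a partition $\sigma=\{\sigma_i\}$ of the set $\mathbb P$ of primes, $\N_\sigma$ is the class of \emph{$\sigma$-nilpotent} groups, that is, of finite groups which are direct products of $\sigma_i$-groups. The letter $\E$ stands either for the class of all finite groups or for $\mathcal S$.

Let $\F$ be a hereditary formation and $X$ a finite group. A chief factor $A/B$ of $X$ is \emph{$\F$-central} if $(A/B)\rtimes(X/C_X(A/B))\in\F$. The \emph{$\F$-hypercentre} $Z_\F(X)$ is the largest normal subgroup below which all chief factors are $\F$-central, and $\Int_\F(X)$ is the intersection of the $\F$-maximal subgroups of $X$. If $\F$ is saturated, $F$ denotes its canonical local definition \cite[Chapter IV]{DH}. A finite group outside $F(p)$ is \emph{$F(p)$-critical} if its proper subgroups lie in $F(p)$, and \emph{$F(p)$-minimal} if all its proper sections do.

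Baer \cite{B53} showed that the equality
$$\Int_\F(G)=Z_\F(G)\eqno(*)$$
holds in finite groups when $\F=\N$. In 1995 Shemetkov asked which hereditary saturated formations share this property. Skiba \cite[Theorems A and B]{Sk} proved that $(*)$ holds in all finite (soluble) groups if and only if $\F$ satisfies the \emph{boundary condition}: for each $p\in\pi(\F)$, every (soluble) $F(p)$-critical group belongs to $\F$. The soluble case was also treated by Beidleman and Heineken \cite{BH}, and a version relative to a set of primes by Guo and Skiba \cite{GS}. Murashka found non-saturated solutions \cite{M16,M24} and studied the classes of finite groups in which $(*)$ holds for a given $\F$ \cite{M24b}. Murashka and Vasil'ev \cite{MV} showed that the $\N_\sigma$ are the only solutions in two families of formations defined by subnormality conditions. See \cite{MK} for recent work on $\Int_\F$.

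All these results concern finite groups, although Baer \cite{B66} had already considered such intersections in arbitrary groups. Our aim is to remove the finiteness assumption from Skiba's theorem.

We call an arbitrary group $G$ an \emph{$\F$-group} if all its finite sections lie in $\F$, and we let $\Int_\F(G)$ be the intersection of the maximal $\F$-subgroups of $G$. A normal subgroup $N$ is \emph{$\F$-hypercentral} if
$$(N\cap H)K/K\le Z_\F(H/K)$$
for every finite section $H/K$ of $G$. The largest such subgroup is denoted by $Z_\F(G)$. For finite groups these are the usual notions. For polycyclic-by-finite groups, and for locally finite groups if $\F$ is saturated, $Z_\F(G)$ is still given by the definition in terms of chief factors (Lemma 2.4).

Given an epimorphism $G\to Q$, we say that a subgroup of $G$ \emph{covers} $Q$ if it maps onto $Q$.

\head{Theorem A.} {\sl Let $\F$ be a hereditary saturated formation with $\pi(\F)\ne\varnothing$. Let $\V$ be a non-empty subgroup-closed class of groups which contains $V\rtimes G$ for every $G\in\V$ and every finite $G$-module $V$. Then $(*)$ holds in all $\V$-groups if and only if, for each $p\in\pi(\F)$, every $F(p)$-critical quotient of a $\V$-group is covered by an $\F$-subgroup.}

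\medskip
The main work lies in making this condition explicit.

\head{Definition.} A non-empty class $\V$ of groups is an \emph{$\E$-universe} if it is closed under subgroups and finite direct products, all finite sections of $\V$-groups lie in $\E$, and $G\in\V$ whenever $G$ has a normal $\V$-subgroup with quotient in $\E$.

\head{Theorem B.} {\sl Let $\V$ be an $\E$-universe and $\F\subseteq\E$ a hereditary saturated formation with $\pi(\F)\ne\varnothing$.

{\rm(1)} Suppose that all $\V$-groups are locally finite. Then $(*)$ holds in $\V$ if and only if, for each $p\in\pi(\F)$, every $F(p)$-critical group in $\E$ lies in $\F$.

{\rm(2)} Suppose that all finitely generated $\V$-groups are virtually nilpotent, and that one of them is infinite. Then $(*)$ holds in $\V$ if and only if, for each $p\in\pi(\F)$, every $F(p)$-minimal group $Q\in\E$ has a cyclic normal Sylow subgroup $P\ne1$ such that $Q/P$ is cyclic and lies in $F(r)$ for all primes $r$.

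{\rm(3)} Suppose that $\V$ contains a non-abelian free group, or a polycyclic group which is not virtually nilpotent. Then $(*)$ holds in $\V$ if and only if $\F=\N_\sigma\cap\E$ for some partition $\sigma$ of $\mathbb P$.}

\medskip
By the theorems of Tits and Mal'cev, these cases include every universe whose finitely generated members are linear over $\Z$. For some other universes, such as that of all periodic groups, we have only the criterion of Theorem A.

When all polycyclic groups are admitted, saturation need not be assumed.

\head{Theorem C.} {\sl For a hereditary formation $\F$ with $\pi(\F)\neq\varnothing$ the following are equivalent:

{\rm(i)} $(*)$ holds in every group;

{\rm(ii)} $(*)$ holds in every polycyclic-by-finite group;

{\rm(iii)} $\F=\N_\sigma$ for some partition $\sigma$ of $\mathbb P$.

\noindent If $\F\subseteq\mathcal S$, then $(*)$ holds in every polycyclic group if and only if $\F=\N_\sigma\cap\mathcal S$ for some $\sigma$.}

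\medskip
Section 2 contains the constructions on which the proofs depend. The theorems are proved in Section 3. In Section 4 we show that the three conditions in Theorem B are different. We refer to \cite{DH} for formations and to \cite{Se} for polycyclic groups.

\section{Preliminaries}

In this section $\F$ is a hereditary formation. It is \emph{$Z$-saturated} if it contains every finite group $X$ with $Z_\F(X)=X$. A \emph{lattice} is a free abelian group of finite rank. Modules over $\mathbb F_p$ are finite.

The following facts are standard; see \cite[Chapter IV]{DH}, \cite[Section 2]{Sk} and \cite[Lemma 2.4]{ASS}.

\head{Lemma 2.1.} {\sl Let $X$ be a finite group.

{\rm(a)} If $X\in\F$, then $Z_\F(X)=X$. In general $(Z_\F(X)\cap H)K/K\le Z_\F(H/K)$ for every section $H/K$ of $X$.

Now let $\F$ be saturated and $p\in\pi(\F)$.

{\rm(b)} $\F$ is $Z$-saturated, $F(p)$ is a hereditary formation, and $\mathcal G_pF(p)=F(p)\subseteq\F$. A chief factor $A/B$ is $\F$-central if and only if $X/C_X(A/B)\in F(r)$ for all $r\in\pi(A/B)$.

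{\rm(c)} If $X\in\F$, then $X/O_{p'}(X)\in F(p)$. Hence $X/C_X(A/B)\in F(p)$ for every normal section $A/B$ with $O_{p'}(A/B)=1$.

{\rm(d)} $X^\F$ centralizes $Z_\F(X)$ and has a supplement belonging to $\F$.}

\medskip
In particular, an $F(p)$-minimal group $Q$ has a unique minimal normal subgroup, and $O_p(Q)=1$.

\head{Lemma 2.2.} {\sl Let $G$ be any group and $N\trianglelefteq G$.

{\rm(a)} $N\le\Int_\F(G)$ if and only if $NU$ is an $\F$-group for every $\F$-subgroup $U$.

{\rm(b)} $G$ has a largest $\F$-hypercentral normal subgroup.

{\rm(c)} If $\F$ is $Z$-saturated, $N$ is $\F$-hypercentral and $U$ is an $\F$-subgroup, then $NU$ is an $\F$-group. Thus $Z_\F(G)\le\Int_\F(G)$.}

\head{Proof.} (a) The union of a chain of $\F$-groups is an $\F$-group. So every $\F$-subgroup lies in a maximal one, and the assertion follows.

(b) Hypercentrality is inherited by images in quotients and by directed unions. It remains to consider the product of two hypercentral subgroups $N$ and $M$. In a finite section $H/K$, the subgroup $(N\cap H)K/K$ is hypercentral, and the quotient by it is the section $HN/KN$ of $G/N$. The image of $NM\cap H$ in this quotient is hypercentral, since $NM/N$ is hypercentral in $G/N$. Hence $NM$ is hypercentral.

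(c) A finite section $H/K$ of $NU$ is an extension of the hypercentral subgroup $(N\cap H)K/K$ by a section of $U$. So all its chief factors are $\F$-central. \hfill$\Box$

\medskip
Let $Q$ be finite. We call an $\mathbb F_pQ$-module $V$ \emph{good} (for $Q$) if $W\rtimes(Q/C_Q(W))\in\F$ for all composition factors $W$ of $V$, that is, if $V\le Z_\F(V\rtimes Q)$. If $\F$ is saturated and $p\in\pi(\F)$, this means that $Q/C_Q(V)\in F(p)$.

\head{Lemma 2.3.} {\sl Let $\F$ be $Z$-saturated and $G\to Q$ an epimorphism onto a finite group. Let $V$ be an $\mathbb F_pQ$-module which is good for all proper subgroups of $Q$, but not for $Q$. If $(*)$ holds in $V\rtimes G$, then some $\F$-subgroup of $G$ covers $Q$.}

\head{Proof.} Suppose not, and let $U$ be an $\F$-subgroup of $V\rtimes G$. Its image in $G$ is an $\F$-group, so every subgroup of $VU$ acts on $V$ through a proper subgroup of $Q$. Hence $V$ is $\F$-hypercentral in $VU$, and $VU$ is an $\F$-group by Lemma 2.2(c). Thus $V\le\Int_\F(V\rtimes G)=Z_\F(V\rtimes G)$. Passing to the quotient $V\rtimes Q$ shows that $V$ is good, a contradiction. \hfill$\Box$

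\head{Lemma 2.4.} {\sl Let $G$ be polycyclic-by-finite, or let $G$ be locally finite and $\F$ saturated. A normal subgroup $N$ is $\F$-hypercentral if and only if $(A/B)\rtimes(G/C_G(A/B))$ is an $\F$-group for every chief factor $A/B$ of $G$ below $N$.}

\head{Proof.} Let $G$ be polycyclic-by-finite. By Mal'cev's theorem, each subgroup of $G$ is an intersection of subgroups of finite index. So every chief factor of $G$ occurs in a finite quotient. Also, for each finite section $H/K$ there is a normal subgroup $M$ of finite index with $H\cap M\le K$. Now apply Lemma 2.1(a) to $G/M$.

Let $G$ be locally finite. Then $N$ is hypercentral exactly when $N\cap H\le Z_\F(H)$ for all finite $H\le G$. Suppose that the condition on chief factors holds, and intersect $H$ with a maximal chain of normal subgroups of $G$ through $N$. This shows that the semidirect product attached to any $H$-chief factor of $N\cap H$ is a section of one attached to a $G$-chief factor of $N$. So $N\cap H\le Z_\F(H)$.

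Conversely, let $N$ be hypercentral. We may assume that $B=1$; put $C=C_G(A)$. For finite $H\le G$ and $a\in A$, the subgroup $H^\F\le\langle H,a\rangle^\F$ centralizes $a$ by Lemma 2.1(d). So $HC=UC$ for some $\F$-subgroup $U$ of $H$. The map $(a,u)\mapsto(au,u)$ embeds $(A\cap H)\rtimes U$ in $(A\cap H)U\times U\in\F$. Hence $(A\cap H)\rtimes(HC/C)\in\F$, and $A\rtimes(G/C)$ is the directed union of these groups. \hfill$\Box$

\head{Lemma 2.5.} {\sl Suppose that a finite group $Q$ has a normal subgroup $N$ of prime order $q$ and a cyclic Sylow $q$-subgroup $P$. Then $C=C_Q(N)$ contains $P$ and has a normal $q$-complement, and $Q/C$ is cyclic of order dividing $q-1$.}

\head{Proof.} A $q'$-automorphism of $P$ which fixes $N$ pointwise is trivial, so Burnside's transfer theorem applies to $C$. Moreover, $Q/C$ embeds in $\operatorname{Aut}N$. \hfill$\Box$

\head{Lemma 2.6.} {\sl Let $Q=\Gamma/R$ be finite, where $\Gamma$ is free of finite rank, and put $L=R/R'$. Let $H\le\Gamma/R'$ cover $Q$, and let $K=C_Q(H\cap L)$. Then $K$ is abelian, and every Sylow subgroup $P$ of $Q$ with $P\cap K\ne1$ is cyclic.}

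\head{Proof.} The group $\Gamma/R'$ is torsion-free, because any $x\in\Gamma\setminus R$ has non-trivial image in the abelianization of the free group $\langle x\rangle R$. The preimage of $K$ in $H$ is centre-by-finite, so it is abelian by Schur's theorem. Hence $K$ is abelian.

Let $P$ be a Sylow $q$-subgroup whose minimal number of generators is $d\ge2$. Write $P=\Gamma_0/R_0$ with $\Gamma_0$ free of rank $d$. By Gasch\"utz \cite{Ga},
$$(R_0/R_0')\otimes\Q\simeq\Q\oplus(\Q P)^{d-1}.$$
So $P$ acts faithfully on $B=R_0/R_0'R_0^{q^n}$ for large $n$. The finite $q$-group $E=\Gamma_0/R_0'R_0^{q^n}$ has $d$ generators, whence $B\le\Phi(E)$.

The preimage of $P$ in $\Gamma$ is free, so its projection to $P$ lifts to a homomorphism into $E$. This homomorphism kills $R'$. It maps the preimage of $P$ in $H$ onto $E$, and therefore maps $H\cap L$ onto $B$. Thus $P\cap K$ centralizes $B$ and is trivial. \hfill$\Box$

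\head{Lemma 2.7.} {\sl Let $G$ be finitely generated and virtually nilpotent, and let $\varphi:G\to Q$ be an epimorphism onto a finite group. Suppose that $Q$ has a cyclic normal Sylow $q$-subgroup $P$ with $Q/P$ cyclic. Then $Q$ is covered by a subgroup $H$ such that $H\cap\varphi^{-1}(P)$ is nilpotent.}

\head{Proof.} Replace $G$ by a covering subgroup of least Hirsch length. Then all covering subgroups have finite index. Choose a torsion-free nilpotent normal subgroup $N\le\ker\varphi$ of finite index. Replacing $G$ again, we may assume that no proper subgroup of $X=G/N$ covers $Q$.

The kernel of $X\to Q$ now lies in $\Phi(X)$, so the preimage $Y$ of $P$ in $X$ is nilpotent. Its Sylow $q$-subgroup $Y_q$ is a normal Sylow subgroup of $X$, and minimality gives $X=Y_q\langle y\rangle$ for a $q'$-element $y$. By Maschke's theorem, some $y$-invariant cyclic subgroup of $Y_q/\Phi(Y_q)$ maps onto $P/\Phi(P)$. By minimality again, $Y_q$ is cyclic. Thus all Sylow subgroups of $X$ are cyclic.

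Suppose that $Y$ acts non-trivially on $(N/N')\otimes\Q$. Then $N$ has a quotient $A=N/N_0$ which is a rationally irreducible $X$-lattice on which some Sylow subgroup $Y_\ell$ of $Y$ acts non-trivially. Since $Y_\ell\trianglelefteq X$, we have $C_A(Y_\ell)=0$. For a Sylow $\ell$-subgroup $S$ of $X$, the group $H^2(S,A)$ is a quotient of $C_A(S)=0$, as $S$ is cyclic. So $H^2(X,A)$ has trivial $\ell$-part. Its $\ell'$-part is
$$H^2(X,A[1/\ell])\simeq H^2\bigl(X/Y_\ell,\,C_{A[1/\ell]}(Y_\ell)\bigr)=0.$$
Hence $G/N_0$ splits over $A$. The preimage of a complement is a covering subgroup of infinite index, a contradiction.

So $M=\varphi^{-1}(P)$ acts trivially on $(N/N')\otimes\Q$, and hence on every $(\gamma_i(N)/\gamma_{i+1}(N))\otimes\Q$. Since $N$ is torsion-free, the isolators of the $\gamma_i(N)$ form an $M$-central series of $N$. As $M/N=Y$ is nilpotent, so is $M$. \hfill$\Box$

\head{Lemma 2.8.} {\sl Let an $\E$-universe $\V$ contain a polycyclic group which is not virtually nilpotent. Let $q$ be an odd prime, let $b,c\ge1$, and let $Y=C_q\rtimes C_{2^c}$ with faithful action. Then there are a quotient $G$ of a $\V$-group and an epimorphism $G\to Y$ with the following property. Every covering subgroup has a finite quotient which induces, on some normal $q$-subgroup, a cyclic group of order divisible by $2^b$.}

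\head{Proof.} The class $\mathcal W$ of quotients of $\V$-groups is again an $\E$-universe; for the extension property, use the embedding of an extension in a wreath product. It is closed under sections.

The given polycyclic group has a subgroup of finite index whose derived subgroup $N$ is nilpotent (Mal'cev). Some element $s$ of this subgroup has an eigenvalue $\lambda$ on $(N/N')\otimes\Q$ which is not a root of unity. Otherwise a subgroup of finite index containing $N$ would be nilpotent modulo $N'$, and hence nilpotent by P.~Hall's criterion. The number $\lambda$ is an algebraic unit. An element of infinite order in $N/N'$ annihilated by the minimal polynomial of $\lambda$ generates an $\langle s\rangle$-module isomorphic to $\Z[\lambda]$. So $M=\Z[\lambda]\rtimes\langle\lambda\rangle\in\mathcal W$. Replacing $\lambda$ by a power, we may assume that $(\lambda-1)/q$ is an algebraic integer. Then the minimal polynomial $f$ of $\lambda$ satisfies $f(1)\equiv0\pmod q$.

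By Dirichlet's unit theorem there is a power $m\ge2^{b+c}$ of $2$ such that $\lambda$ is not an $(m/2^b)$-th power in $\Q(\lambda)$. Write $Y=\mathbb F_q\rtimes\langle\alpha\rangle$ with $\alpha\in\mathbb F_q^\times$. Then $f(\alpha^m)=0$ in $\mathbb F_q$, so $\alpha$ is a root modulo $q$ of a monic irreducible factor $g\in\Z[x]$ of $f(x^m)$. Choose a root $u$ of $g$ with $u^m=\lambda$, and put $G=\Z[u]\rtimes\langle u\rangle$. The substitution $u\mapsto\alpha$ maps $G$ onto $Y$. The torsion-free $\Z[\lambda]$-module $\Z[u]$ embeds in a free module of finite rank, so $\Z[u]\rtimes\langle u^m\rangle$ embeds in a direct power of $M$. Hence $G\in\mathcal W$.

The conjugates of $u$ over $\Q(\lambda)$ have the form $\omega u$ with $\omega^m=1$. Since $u^{2^b}\notin\Q(\lambda)$, one of these $\omega$ has order greater than $2^b$.

Let $H$ cover $Y$. Then $H$ is non-abelian, so $A=H\cap\Z[u]\ne0$. Moreover, $H=A\rtimes\langle t\rangle$, where $t$ acts as $u^k$ with $k$ odd. Both $u^k$ and its conjugate $\omega^ku^k$ are eigenvalues of $t$ on $A$. Their ratio keeps its order modulo a prime above $q$. So the order $e$ of $t$ on $A/qA$ is divisible by $2^b$, and $H/(qA)\langle t^e\rangle$ is the required quotient. \hfill$\Box$

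\medskip
The next lemma is what allows us to dispense with saturation. Its last step uses a known property of Lie powers; compare \cite{BK}.

\head{Lemma 2.9.} {\sl Let $Q$ be a non-cyclic finite group and $V$ a faithful simple $\mathbb F_pQ$-module. There is an epimorphism $G\to Q$ with polycyclic kernel such that every covering subgroup $H$ has a chief factor which is $H$-isomorphic to $V$.}

\head{Proof.} Let $\varphi:\Gamma\to Q$ be an epimorphism with kernel $R$, where $\Gamma$ is free of finite rank. Throughout, $\Delta$ is an arbitrary subgroup of $\Gamma$ covering $Q$; the modules and derivations that we construct do not depend on $\Delta$. Note that $O_p(Q)=1$. Call a minimal normal subgroup of $Q$ \emph{special} if it has prime order $q$ and the Sylow $q$-subgroups of $Q$ are cyclic.

\medskip
(1) {\sl A lattice $A_N$ and a derivation $\delta_N:\Gamma\to A_N$ for each special $N$.}

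Let $q$, $P$ and $C$ be as in Lemma 2.5, and put $n=|P|$, $d=|Q:C|$ and $\Gamma_1=\varphi^{-1}(C)$. The group $Q/O_{q'}(C)\simeq P\rtimes C_d$ is a quotient of $\Z[\zeta_d]\rtimes C_d$, where $\zeta_d$ is a primitive $d$-th root of unity. Lift $\Gamma\to P\rtimes C_d$ to $\theta:\Gamma\to\Z[\zeta_d]\rtimes C_d$. Lift $\Z[\zeta_d]\to P=\Z/n\Z$ to an additive map into $\Z$. Its composite with $\theta$ is a homomorphism $\nu:\Gamma_1\to\Z$.

We choose a finite quotient $\bar Q$ of $\Gamma$ and a prime $\ell$ as follows.
\begin{itemize}
\item If $d>1$, let $\bar Q=C_d$ and let $\ell$ divide $d$.
\item If $d=1$ and $Q/N$ is non-abelian, let $\bar Q=Q/N$ and let $\ell$ divide $|\bar Q'|$.
\item Otherwise $N$ is central and $Q/N$ is abelian. It is not cyclic, since $Q$ would then be cyclic. So $Q/N$ maps onto $C_\ell\times C_\ell$ for some $\ell\ne q$. Lift this map to an epimorphism of $\Gamma$ onto a non-abelian group $\bar Q$ of order $\ell^3$.
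\end{itemize}
In all cases $\Delta$ maps onto $\bar Q$, and $\varphi^{-1}(N)$ maps to a central $q'$-subgroup of $\bar Q$. Also, $\Delta$ contains an element $x$ such that $\bar x$ has order $\ell$ and $\theta(x^\ell)=1$. Indeed, if $d>1$ the first property implies the second, and if $d=1$ we take $x\in\Delta'$.

By Hilbert's irreducibility theorem there is an integer $a>2$ with $a\equiv2\pmod{p\ell}$ such that $h(t)=t^{2n}-at^n+1$ is irreducible over $\Q$. Its roots are units of infinite order, and $h\equiv(t^n-1)^2\pmod{p\ell}$. Fix a root $u$, let $y\in\Gamma_1$ act on $\Z[u]$ as $u^{\nu(y)}$, and let $A_0$ be the induced $\Gamma$-lattice. Then $\ker\theta$ acts trivially on $A_0$, and $u\mapsto1$ gives an epimorphism of $A_0$ onto the trivial module $\mathbb F_\ell$.

For large $k$, the lattice $A_N=A_0\otimes(\Z\bar Q)^k$ therefore maps onto the augmentation ideal $J$ of $\mathbb F_\ell\bar Q$. Since $\Gamma$ is free, the derivation $g\mapsto\bar g-1$ lifts to a derivation $\delta_N:\Gamma\to A_N$. Observe that $[R,\Gamma_1]$, and in particular $R'$, acts trivially on $A_N$.

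\medskip
(2) {\sl We have $\delta_N(\Delta\cap R')\ne0$. Moreover, if $B\ne0$ is a $\Delta$-sublattice of $A_N$ and $s\in\Delta$ maps to a generator of $N$, then $s$ is not unipotent on $B/pB$.}

Let $\Delta_1$ be the kernel of $\Delta\cap\Gamma_1\to\bar Q$. It acts diagonalizably on $A_N\otimes\mathbb C$, with the characters $y\mapsto v^{\nu(gyg^{-1})}$, where $h(v)=0$ and $g\in\Delta$. They have infinite order, since $\nu(\Delta\cap\Gamma_1)\ne0$. Hence $\Delta\cap R$ has no non-zero fixed points in $A_N$.

The element $x^\ell$ acts trivially on $A_N$, and $A_N$ is a free module for $\langle x\rangle/\langle x^\ell\rangle$. Suppose that
$$\delta_N(x^\ell)=(1+x+\dots+x^{\ell-1})\delta_N(x)=0.$$
Then $\delta_N(x)\in(x-1)A_N$, so $\bar x-1=(\bar x-1)j$ for some $j\in J$. Thus $1-j$ is fixed by $\bar x$. But such elements of $\mathbb F_\ell\bar Q$ have augmentation zero, a contradiction. So $w=x^{\ell|Q|}\in\Delta\cap R$ acts trivially on $A_N$ and $\delta_N(w)\ne0$. For a suitable $y\in\Delta\cap R$ we obtain $\delta_N(ywy^{-1}w^{-1})=(y-1)\delta_N(w)\ne0$.

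For the second assertion, replace $s$ by a power prime to $q$, so that $s\in\Delta_1$. The set of characters of $\Delta_1$ on $B\otimes\mathbb C$ is stable under $\Delta$ and under Galois conjugation. So $v^{\nu(s)}$ is an eigenvalue of $s$ on $B$ for every root $v$ of $h$. As $q\ne p$, some $v$ reduces to a primitive $n$-th root of unity modulo a prime above $p$. Since $n\nmid\nu(s)$, the assertion follows.

\medskip
Put $L=R/R'$. As $|Q|$ annihilates $H^2(Q,L)$, there is a derivation $\delta_0:\Gamma\to L$ whose restriction to $R$ is $|Q|$ times the natural map. Let $A$ be the direct sum of $L$ and all the $A_N$, and let $\delta:\Gamma\to A$ have components $\delta_0$ and $\delta_N$. Put $T=C_R(A)$, so that $R'\le T$. Then $B=\delta(\Delta\cap T)$ is a $\Delta$-sublattice of $A$.

\medskip
(3) {\sl The kernel $S$ of the action of $\Delta$ on the composition factors of $B/pB$ lies in $R$.}

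Otherwise $\varphi(S)$ contains a minimal normal subgroup $N$ of $Q$. If $N$ is special, this contradicts (2), applied to the projection of $B$ to $A_N$.

Let $N$ be non-special. By Lemma 2.6, $N$ acts non-trivially on the image $L_0$ of $\Delta\cap R$ in $L$. Since $N$ centralizes all special subgroups, $[R,\varphi^{-1}(N)]\le T$ by (1). So the projection $B_0$ of $B$ to $L$ contains $|Q|[L_0,N]$, and $N$ acts non-trivially on $B_0$. As $N$ is generated by $p'$-elements, it acts non-trivially on some composition factor of $B_0/pB_0$. This is again a contradiction.

\medskip
(4) {\sl Construction of $G$.}

Let $\beta$ be the Brauer character of the finite group $\Delta/S$ on the sum of the composition factors of $B/pB$. By (3), $V$ is a module for this group, and $\beta(1)\ge2$ because $Q$ is not cyclic. By Brandt's formula \cite{Br}, the $m$-th Lie power of $B/pB$ has Brauer character
$$\psi_m(g)=\frac1m\sum_{e\mid m}\mu(e)\beta(g^e)^{m/e}=\frac{\beta(g)^m}{m}+O\bigl(\beta(1)^{m/2}\bigr).$$
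We have $|\beta(g)|<\beta(1)$ outside the cyclic group $Z$ of scalars in $\Delta/S$. Let $\Psi$ be the character of the projective cover of an absolutely simple constituent of $V$. Its restriction to $Z$ is $\Psi(1)(\beta/\beta(1))^j$ for some $j$. So $\langle\psi_m,\Psi\rangle>0$ for all large $m\equiv j\pmod{|Z|}$. Hence $V$ is a composition factor of some Lie power of $B/pB$. There are only finitely many linear groups over $\mathbb F_p$ of degree at most the rank of $A$, so this happens for some $m\le c$, where $c$ is independent of $\Delta$.

Let $U=1+A+A^{\otimes2}+\dots+A^{\otimes c}$, a finitely generated nilpotent group of units in the tensor ring of $A$ truncated above degree $c$. Lift the homomorphism $\Gamma\to A\rtimes(\Gamma/T)$ given by $\delta$ to $\Gamma\to U\rtimes(\Gamma/T)$, and let $G$ be the image. Then $G$ maps onto $Q$ with polycyclic kernel.

If $H\le G$ covers $Q$, take $\Delta$ to be its preimage in $\Gamma$. Then $H\cap U$ maps onto $B$, so the terms of degree $m$ of the elements of $\gamma_m(H\cap U)$ form the $m$-th Lie power of $B$. For $m\le c$ this Lie power is thus a normal section of $H$, and so $V$ is a chief factor of $H$. \hfill$\Box$

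\medskip
The proof of our last lemma follows the pattern of \cite[Theorem 1]{MV}.

\head{Lemma 2.10.} {\sl Let $\N\subseteq\F\subseteq\E$. Suppose that, for all primes $p$ and all $Q\in\E$, an $\mathbb F_pQ$-module is good whenever it is good for all cyclic subgroups of $Q$. Then $\F=\N_\sigma\cap\E$ for some $\sigma$.}

\head{Proof.} For $p\nmid n$ let $E(p,n)=\mathbb F_p(\zeta)\rtimes\langle\zeta\rangle$, where $\zeta$ is a primitive $n$-th root of unity. This group contains $E(p,m)$ for $m\mid n$, and each of its elements has order dividing $p$ or $n$. Applying the hypothesis to the regular module, we obtain:
$$\text{if $Q\in\E$ and $E(p,|x|_{p'})\in\F$ for all $x\in Q$, then $Q/O_p(Q)\in\F$.}\eqno(\dagger)$$

Write $p\sim q$ if $p=q$ or $E(p,q)\in\F$. If $p\sim q$ and $p\sim r$, then $q\sim r$: this is clear when $q\in\{p,r\}$, and otherwise follows from $(\dagger)$ with $Q=E(q,r)$. So $\sim$ is an equivalence relation. Let $\sigma$ be its set of classes.

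We claim that $E(p,n)\in\F$ whenever $pn$ is a $\sigma_i$-number. This holds for $n=1$. For $n>1$ it follows by induction on $n$, on applying $(\dagger)$ to $E(p,n)$ with a prime divisor of $n$ in place of $p$.

Let $X\in\E$ be a $\sigma_i$-group. If $|\sigma_i|=1$, then $X\in\N$. Otherwise $(\dagger)$ gives $X/O_p(X),X/O_q(X)\in\F$ for distinct $p,q\in\sigma_i$, so $X\in\F$. Hence $\N_\sigma\cap\E\subseteq\F$.

Conversely, a minimal non-nilpotent subgroup of a group $X\in\F$ is a $\{p,q\}$-group with quotient $E(p,q)$, so $p\sim q$. By \cite[Theorem 5.4]{VM}, a finite group is $\sigma$-nilpotent if each of its minimal non-nilpotent subgroups is a $\sigma_i$-group for some $i$. So $X\in\N_\sigma$. \hfill$\Box$

\section{Proofs of Theorems A, B and C}

\noindent{\bf Proof of Theorem A.} Necessity follows from Lemma 2.3, applied to the regular $\mathbb F_p$-module of an $F(p)$-critical quotient.

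Assume the covering condition, and let $p\in\pi(\F)$. Every group of prime order lies in $\V$, and is either in $F(p)$ or $F(p)$-critical. So it lies in $\F$, and $\pi(\F)=\mathbb P$.

By Lemma 2.2(c) it suffices to show that $I=\Int_\F(G)$ is $\F$-hypercentral for $G\in\V$. Let $H/K$ be a finite section of $G$ and put $N=I\cap H$. Let $A/B$ be a chief factor of $H$ with $K\le B<A\le NK$, let $p\in\pi(A/B)$, and put $C=C_H(A/B)$.

Suppose that $H/C\notin F(p)$, and let $X/C$ be an $F(p)$-critical subgroup of $H/C$. Since $X\in\V$, we have $X=UC$ for an $\F$-subgroup $U$. By Lemma 2.2(a), $NU$ is an $\F$-group. So $NUK/K\in\F$, and this group contains $A/K$. By Lemma 2.1(c), the group that it induces on $A/B$ belongs to $F(p)$. The induced group contains $X/C$, a contradiction. Hence $A/B$ is $\F$-central. \hfill$\Box$

\head{Proof of Theorem B.} Theorem A applies to $\V$. Indeed, if $V$ is a finite module for $G\in\V$, then $C_G(V)$ is normal in $V\rtimes G$ with quotient in $\E$. Since $\E\subseteq\V$, equality $(*)$ in $\V$ always implies that $\pi(\F)=\mathbb P$ and that all $F(p)$-critical groups in $\E$ lie in $\F$.

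\medskip
(1) Necessity has just been shown. Conversely, an $F(p)$-critical quotient $Q$ of a $\V$-group is covered by a finite subgroup. If $Q\in\F$, it is then covered by an $\F$-subgroup by Lemma 2.1(d).

\medskip
(2) For necessity we use only that $\Z\in\V$. Let $Q\in\E$ be $F(p)$-minimal. In the notation of Lemma 2.6 we have $\Gamma/R'\in\V$, so an $\F$-subgroup $H$ covers $Q$. Put $A=H\cap L$ and $K=C_Q(A)$. For any prime $r$ we have $K=C_Q(A/r^nA)$ when $n$ is large. Since $H/r^nA\in\F$, Lemma 2.1(c) gives $Q/K\in F(r)$.

In particular $K\ne1$, so $K$ contains the unique minimal normal subgroup $N$ of $Q$. By Lemma 2.6, $K$ is abelian and $N$ lies in a cyclic Sylow subgroup $P$. By Lemma 2.5 and the uniqueness of $N$, we have $C_Q(N)=P$, and $Q/P$ is cyclic of order dividing $|N|-1$. Finally $K\le C_Q(N)=P$, so $Q/P\in F(r)$ for all $r$.

Conversely, assume the condition, and let $G\in\V$ map onto an $F(p)$-critical group $Q_0$. We may assume that $G$ is finitely generated. Let $Q$ be an $F(p)$-minimal quotient of $Q_0$. By Lemma 2.7, $Q$ is covered by a subgroup $H$ which is an extension of a nilpotent group by $Q/P$. Every finite section $X$ of $H$ therefore satisfies $X/O_{r',r}(X)\in F(r)$ for all $r$, so $H$ is an $\F$-group. The image of $H$ in $Q_0$ is not in $F(p)$, and so equals $Q_0$.

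\medskip
(3) The formation $\N_\sigma\cap\E$ is hereditary and saturated. For $p\in\sigma_i$, its value $F(p)$ is the class of $\sigma_i$-groups in $\E$ (see the proofs of \cite[Propositions 4.2 and 4.3]{Sk}). The $F(p)$-critical groups in $\E$ thus have prime order. They are covered by cyclic subgroups, which are $\F$-groups. This proves sufficiency.

Now let $(*)$ hold in $\V$. It is enough to prove that, for every $p$, all $F(p)$-minimal groups in $\E$ are cyclic. For then a group in $\E$ lies in $F(p)$ whenever its cyclic subgroups do, and Lemma 2.10 applies.

Suppose that $Q\in\E$ is $F(p)$-minimal and not cyclic. Then $\mathbb F_pQ\rtimes Q\notin\F$, so $\F\ne\E$. If $\V$ contains a non-abelian free group, it contains a free group mapping onto $Q$. Every covering subgroup is non-abelian and free, so has all finite groups as sections. This contradicts Theorem A. We may therefore assume that $\V$ contains a polycyclic group which is not virtually nilpotent. The structure of minimal groups found in (2) is available, since $\Z\in\V$.

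\medskip
(a) {\sl $C_q\in F(z)$ for all primes $q$ and $z$.}

Write $z\sim q$ if $C_q\in F(z)$; this relation is reflexive. If $z\sim q$, $z\sim r$ and $q\ne r$, then all proper subgroups of $E(q,r)$ lie in $F(z)$. So $E(q,r)\in\F$, and $q\sim r$. Hence $\sim$ is an equivalence relation. By (2), a prime divisor $r$ of $|Q/P|$ satisfies $z\sim r$ for all $z$. So there is only one class.

\medskip
(b) {\sl For some odd prime $q$ and some $b,c\ge1$, we have $C_{2^b}\notin F(q)$, and the Frobenius group $Y=C_q\rtimes C_{2^c}$ is $F(2)$-minimal.}

Since $F(2)\subseteq\F\ne\E$, there is an $F(2)$-minimal group $Q_1\in\E$. Its minimal normal subgroup has odd prime order $q$. As $Q_1\in\F$ and $O_{q'}(Q_1)=1$, we have $Q_1\in F(q)$.

The group $\mathbb F_2Q_1\rtimes Q_1$ is not in $\F$, so it has an $F(q)$-minimal section $Q_2$. This is not a section of $Q_1$, so $O_2(Q_2)\ne1$. By (2), $Q_2=C_{2^b}$ for some $b$.

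Likewise $\mathbb F_qQ_2\rtimes Q_2\notin\F$ has an $F(2)$-minimal section $Y$. Since $O_2(Y)=1$, part (2) gives $Y=C_q\rtimes C_{2^c}$ with faithful action. By (a), $c\ge1$.

\medskip
{\sl The final contradiction.} Take $G\to Y$ from Lemma 2.8. As $G$ is a quotient of a $\V$-group, Theorem A provides an $\F$-subgroup of $G$ covering $Y$. Lemmas 2.8 and 2.1(c) now give $C_{2^b}\in F(q)$, contrary to (b). \hfill$\Box$

\head{Proof of Theorem C.} Theorem B(3) gives (iii)$\Rightarrow$(i) and the sufficiency in the last assertion. The implication (i)$\Rightarrow$(ii) is trivial. For the remaining implications, let $\F\subseteq\E$, and suppose that $(*)$ holds in all extensions of polycyclic groups by groups in $\E$.

A finite group $X$ with $Z_\F(X)=X$ lies in $\E$, so $\Int_\F(X)=X$ and $X\in\F$. Thus $\F$ is $Z$-saturated. Let $p\in\pi(\F)$. If $C_q\notin\F$ for some prime $q$, then Lemma 2.3 with $G=Q=C_q$ and $V=\mathbb F_pQ$ gives a contradiction. Hence $\N\subseteq\F$.

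It remains to verify the hypothesis of Lemma 2.10. Take a counterexample $(Q,V)$ with $|Q|+|V|$ minimal. Then $Q$ is not cyclic, $V$ is faithful and simple, and $V$ is good for all proper subgroups of $Q$. Let $G\to Q$ be as in Lemma 2.9. By Lemma 2.3, some $\F$-subgroup $H$ of $G$ covers $Q$. Then $V$ is a chief factor of $H$, and hence of a finite quotient of $H$, as $H$ is polycyclic-by-finite. This quotient belongs to $\F$, so $V\rtimes Q\in\F$ by Lemma 2.1(a). Thus $V$ is good, a contradiction. \hfill$\Box$

\section{Some formations separating the three cases}

The formation of finite groups with nilpotent derived subgroup satisfies the boundary condition \cite[Proposition 4.5]{Sk}. For this formation the quaternion group of order $8$ is $F(3)$-minimal. So Theorem B gives

\head{Corollary 4.1.} {\sl For the formation of finite groups with nilpotent derived subgroup, $(*)$ holds in all locally finite groups, but fails in some finitely generated virtually abelian group.}

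\medskip
The next example shows that virtually nilpotent groups do not suffice in Theorem C.

\head{Proposition 4.2.} {\sl Let $\mathcal H$ be the formation of finite groups with a normal elementary abelian Sylow $2$-subgroup, and let $\F=\N\mathcal H$. Then $(*)$ holds in all virtually nilpotent groups, but fails in some polycyclic group.}

\head{Proof.} The formation $\F$ is hereditary and saturated, and $F(p)=\mathcal G_p\mathcal H$ by \cite[Lemma 2.7]{Sk}. By the odd order theorem, $\F\subseteq\mathcal S$. Since $S_3\in\F$ and $S_4\notin\F$, it is not of the form $\N_\sigma\cap\mathcal S$. So $(*)$ fails in some polycyclic group by Theorem C.

As $C_2\in\mathcal H$, by Theorem B(2) it suffices to show that an $F(p)$-minimal group $Q$ is either $C_4$ or the dihedral group $D_{2q}$ of order $2q$ for an odd prime $q\ne p$.

If $p=2$, then $Q$ has even order and $O_2(Q)=1$. By the Baer--Suzuki theorem an involution inverts an element of odd prime order $q$, so $Q=D_{2q}$.

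Let $p$ be odd, and suppose that $Q$ is none of the listed groups. These groups lie outside $F(p)$, so none of them is a section of $Q$. If $Q$ is insoluble, then it is a minimal simple group without elements of order $4$. By Thompson's classification \cite{Th}, $Q\simeq PSL_2(s)$ with $s=4$ or $s>5$. It has dihedral subgroups whose rotation subgroups have the coprime orders $(s\pm1)/\gcd(2,s-1)$. These numbers exceed $2$ and are not divisible by $4$. So $Q$ contains $D_{2q}$ for two different odd primes $q$, a contradiction.

Hence $Q$ is soluble, and $C_Q(O_q(Q))\le O_q(Q)$ for some prime $q\ne p$. If $q$ is odd, an involution of $Q$ would invert an element of order $q$, so $|Q|$ is odd. If $q=2$, then $O_2(Q)$ is a Sylow $2$-subgroup, because the Sylow $2$-subgroups are elementary abelian. In both cases $Q\in\mathcal H$, a contradiction. \hfill$\Box$

\end{document}
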